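# Doppler-free spectroscopy of Fermi-Hubbard quasi-particles by atom counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radio-frequency pulse followed by atom counting can reveal a magnetic polaron, but the known scheme needs a dopant of sharply defined momentum. We show that two pulses remove this restriction. We prove that, at long delay, their leading joint response factorizes into two exact spectral functions at the same momentum. This holds in a homogeneous phase at any interaction, doping and nonzero temperature, provided one pulse does not already give a perfectly sharp line. The response contains a line free of Doppler broadening and of shot-to-shot frequency noise. Its height is proportional to the number of lattice sites, even without dopants, and grows linearly with the pulse length if and only if the spectrum has quasi-particle poles. A second resonance traces out the polaron dispersion.

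---

Quantum gas microscopes have imaged the spin cloud around a dopant in the Fermi-Hubbard model and followed its formation in time [1,2]. Such images do not decide whether the dressed dopant is a quasi-particle. The self-consistent Born approximation (SCBA) predicts a magnetic polaron with nonzero residue [3,4], whereas phase-string arguments predict that the residue vanishes [5]. Momentum-resolved spectroscopy can address the question, at the price of Raman beams, momentum-resolved detection or matter-wave lenses [6–9].

Nielsen, Zwierlein and Bruun recently proposed to use only a radio-frequency (RF) pulse and a count of the transferred atoms [10]. Within the SCBA, ejecting one ground-state polaron gives a peak that grows linearly with the pulse length, whereas injecting holes into the undoped antiferromagnet gives a broad spectrum that saturates. The useful signal is thus at most one atom per dopant. It is also washed out by noise in the transition frequency and, as we discuss below, by thermal motion.

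Here, we obtain a sharp line from the whole lattice by adding a second pulse. The idea is spectral hole burning, familiar from laser spectroscopy [11]. Related multi-pulse signals have been calculated for impurities in ideal Fermi gases [12], and from the four-propagator diagram of a pair continuum [13]. In a strongly correlated system, however, a nonlinear signal is a four-point function whose interaction corrections can even grow with time [14]. Our main result is a difference of atom counts for which all vertex corrections provably vanish at long delay. It gives an exact test for quasi-particles that needs no dopants, no momentum resolution and no SCBA.

*Model and dualities.*— We consider

$$
H=-t\sum_{\langle x,y\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm H.c.})+U\sum_x\Big(n_{x\uparrow}-\tfrac12\Big)\Big(n_{x\downarrow}-\tfrac12\Big)-\mu\sum_{x,\sigma}n_{x\sigma}
\tag{1}
$$

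on the infinite square lattice. We write $c_x=c_{x\downarrow}$, $O(\tau)=e^{iH\tau}Oe^{-iH\tau}$ and $\int_k=\int d^2k/(2\pi)^2$, and denote the translate of $O$ by $O_x$.

By a *homogeneous phase* we mean an equilibrium state at temperature $T=1/\beta>0$ that is invariant under translations and global phase rotations, and in which $\langle OO'_x\rangle\to\langle O\rangle\langle O'\rangle$ as $|x|\to\infty$. No decay rate is assumed.

The removal and addition spectra are defined by

$$
\langle c_0^\dagger c_x(\tau)\rangle=\int_k\!\int\! d\omega\,e^{ik\cdot x-i\omega\tau}A^<_k(\omega),\qquad
\langle c_x(\tau)c_0^\dagger\rangle=\int_k\!\int\! d\omega\,e^{ik\cdot x-i\omega\tau}A^>_k(\omega).
\tag{2}
$$

They are non-negative and may contain Dirac peaks $\delta_{\rm D}$, which we call poles. The spectral function $A_k=A_k^<+A_k^>$ has unit weight.

At $\mu=0$, a particle-hole symmetric state has $A_k^>(\omega)=A^<_{Q-k}(-\omega)$, with $Q=(\pi,\pi)$. The Shiba map $c_{x\uparrow}\to e^{iQ\cdot x}c^\dagger_{x\uparrow}$ reverses $U$ and leaves $c_x$ unchanged. As in Ref. [10], the results at half filling therefore carry over to attractive interactions.

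*One pulse.*— The RF field couples $|\!\downarrow\rangle$ to an initially empty, non-interacting state $|f\rangle$ with dispersion $\varepsilon_k=-2t(\cos k_x+\cos k_y)$:

$$
H_{\rm RF}(\tau)=\sqrt\lambda\,v(\tau)e^{-i\delta\tau}\sum_xf_x^\dagger c_x+{\rm H.c.},\qquad v(\tau)=\frac{u(\tau/\tau_0)}{\sqrt{2\pi\tau_0}}.
\tag{3}
$$

The shape $u\ge0$ is piecewise smooth, vanishes outside $[-\frac12,\frac12]$, and satisfies $\int u^2=1$. The power spectrum $\phi(\nu)=|\int d\tau\,v(\tau)e^{i\nu\tau}|^2$ then has unit area and height $\propto\tau_0$. Define the pulse-broadened spectrum

$$
S_k^<(\delta)=\int d\omega\,\phi(\varepsilon_k-\omega-\delta)A^<_k(\omega),
\tag{4}
$$

and define $S_k$ in the same way from $A_k$. In linear response, the transfer per site is $\lambda\int_kS_k^<=\lambda\,\phi*I$, where

$$
I(\delta)=\int_kA_k^<(\varepsilon_k-\delta).
\tag{5}
$$

At fixed $\lambda$, the transfer per site grows linearly with $\tau_0$ only at a Dirac peak of $I$. Such a peak requires a band of poles exactly parallel to $\varepsilon_k$ over a finite area of the Brillouin zone. Otherwise the momentum integral smears the poles out.

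This Doppler broadening also affects ejection. The $f$ velocity takes its largest value, $2\sqrt2\,t$, at the polaron minimum $(\pi/2,\pi/2)$. Thermal polarons of mass $m$ along the diagonal therefore give a width $\sigma\simeq2\sqrt2\,t\sqrt{mT}$. A polaron bandwidth of order $t$ [4] suggests $m\simeq1/t$, so $\sigma\simeq0.6t$ even at $T=0.05t$ [15]. This estimate already exceeds the broadening $t/2$ that Ref. [10] can tolerate.

*Two pulses.*— Apply a pump $(\lambda_1,\delta_1)$ and, after a delay $w>\tau_0$, a probe $(\lambda_2,\delta_2)$. Their relative phase is random. Count the $f$ atoms per site in three sequences: the pump alone, both pulses, and a reference with both pulses in which the $f$ atoms are removed before the probe. The signal is

$$
\Delta n=n_f^{\rm pump}+n_f^{\rm ref}-n_f^{\rm both}=\lambda_1\lambda_2\,[D(w)+O(\lambda_1+\lambda_2)].
\tag{6}
$$

The reference has the same heating and doping as the full sequence, so their direct effect on the transfer cancels. What remains is the Pauli blocking and the reabsorption caused by the pumped $f$ atoms.

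Our main result is the following. *In any homogeneous phase for which $I$ has no Dirac peak, and for all $\delta_1$, $\delta_2$ and $\tau_0$,*

$$
\lim_{W\to\infty}\frac1W\int_{\tau_0}^W dw\,|D(w)-D_\infty|=0,\qquad
D_\infty(\delta_1,\delta_2)=\int_kS_k^<(\delta_1)\,S_k(\delta_2).
\tag{7}
$$

Thus $D(w)$ is close to $D_\infty$ for all but a vanishing fraction of delays. The condition on $I$ excludes only the case in which one pulse already gives an extensive, linearly growing peak. Equation (7) also holds for any other nonzero $f$ hopping amplitude, and the condition is automatic for all but countably many of these.

Physically, the $f$ atom stores the momentum selected by the pump and flies away from the disturbance it created. The proof, given in the Supplemental Material, assumes neither quasi-particles nor thermalization. We first show that spreading wave packets of the interacting fermions obey Wick's theorem. The vertex corrections are then bounded by the Fourier transform of $I$, which decays on average because $I$ is broad.

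*Doppler-free line.*— Scan both detunings at a fixed difference $\nu$. Equations (4) and (7) give

$$
L(\nu)\equiv\int d\delta\,D_\infty(\delta,\delta+\nu)=\int_k\!\int\! d\omega\,d\omega'\,A^<_k(\omega)A_k(\omega')\,\Phi(\omega-\omega'-\nu),
\tag{8}
$$

where $\Phi=\phi*\phi$. The $f$ dispersion has dropped out, and every quasi-particle contributes at $\nu=0$, whatever its momentum or energy. Similar overlaps govern tunneling between two electron layers [16], but here one sample suffices.

Write $\Phi(0)=b\tau_0$, with $b=1/(3\pi)$ for square pulses. Let $Z^<_k(\omega)$ and $Z_k(\omega)$ be the pole weights of $A_k^<$ and $A_k$. Then

$$
L(0)\ge b\tau_0\mathcal Z,\qquad\lim_{\tau_0\to\infty}\frac{L(0)}{b\tau_0}=\mathcal Z\equiv\int_k\sum_\omega Z_k^<(\omega)Z_k(\omega).
\tag{9}
$$

The line therefore grows linearly if and only if $A_k^<$ has poles over a finite area of the zone.

As $T\to0$ at fixed $\tau_0$, $D_\infty$ tends to the same expression in the limiting ground state. For the undoped Mott insulator, $\mathcal Z$ is then the zone average of the squared hole residues. The scan can even be omitted. A band of poles $Z_k\delta_{\rm D}(\omega+E_k)$ in $A_k^<$ gives

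$$
D_\infty(\delta,\delta)\ge b\tau_0\,[\varrho(\delta)+o(1)],\qquad\varrho(\delta)=\int_kZ_k^2\,\delta_{\rm D}(\delta-\varepsilon_k-E_k),
\tag{10}
$$

wherever $\varrho$ is continuous. On $N$ sites, injection thus yields a normalized peak $\propto NZ^2\tau_0$. The single-pulse peaks of Ref. [10] scale as $Z\tau_0$ for ejection and saturate for injection.

At nonzero temperature or doping, the growth is limited only by the intrinsic linewidth. Consider Lorentzian quasi-particle lines of half-width $\Gamma_k$, with occupation $\bar n_k$ constant across each line. For long pulses they contribute

$$
\int_k\bar n_kZ_k^2\,\frac{2\Gamma_k/\pi}{\nu^2+4\Gamma_k^2}
\tag{11}
$$

to $L(\nu)$. The width $\sigma$ does not appear, so the line measures lifetimes that one pulse hides.

*Polaron dispersion.*— The probe can also return the $f$ atom to the system as a doublon. Consider a particle-hole symmetric ground state with a twice continuously differentiable polaron band $E_k$. We take the band to have the symmetries of the antiferromagnet, namely the lattice reflections and $E_{Q-k}=E_k$. The duality then places a pole of weight $Z_{Q-k}$ at $\omega=E_k$, so

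$$
D_\infty(\delta_1,\delta_2)\ge\int_kZ_kZ_{Q-k}\,\phi(\varepsilon_k+E_k-\delta_1)\,\phi(\varepsilon_k-E_k-\delta_2).
\tag{12}
$$

This cross resonance occurs at

$$
\tfrac12(\delta_1+\delta_2)=\varepsilon_k,\qquad\tfrac12(\delta_1-\delta_2)=E_k.
\tag{13}
$$

At generic detunings, the right side of Eq. (12) stays bounded as $\tau_0\to\infty$. It grows at least as $\sqrt{\tau_0}$ when $k$ lies on a mirror line of the zone and $Z_kZ_{Q-k}$ is bounded away from zero nearby.

The plane $(\delta_1,\delta_2)$ therefore shows bright ridges for the paths $(0,0)\to(\pi,\pi)$ and $(0,0)\to(\pi,0)\to(\pi,\pi)$. Since $\varepsilon_k$ is known and monotonic on each path, each ridge gives $E_k$ along it. The one energy measured in Ref. [10] is the point $\delta_1=-\delta_2$ on the first ridge.

*Strong pumps.*— With one additional control, the factorization holds at any pump strength and with an explicit error. Give the $f$ atoms a momentum kick $q$ just after the pump and $-q$ just before the probe, with $q$ uniformly random from shot to shot. Then

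$$
\Delta n=\lambda_2\Big[\int_kn^f_k\,S'_k(\delta_2)+\mathcal E(w)\Big]+O(\lambda_2^2),\qquad\lim_{w\to\infty}\mathcal E(w)=0.
\tag{14}
$$

Here $n_k^f$ is the momentum distribution left by the pump. The function $S'_k$ is the broadened spectral function of the pumped gas at the time of the probe.

Equation (14) holds for every translation-invariant initial state with decaying connected correlations, including such states at $T=0$. It needs no average over delays and no condition on $I$. If the correlations after the pump are short-ranged, then $\mathcal E=O[\ln(tw)/(tw)]$.

*Experimental considerations.*— Shot-to-shot noise in the transition frequency shifts $\delta_1$ and $\delta_2$ equally. It leaves Eq. (8) exactly unchanged, whatever its size. The shot-to-shot stability of about 150 Hz required in Ref. [10] is thus unnecessary for this line, although the frequency must remain steady within a shot.

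The cost is a signal of higher order in the RF field. Take equal square pulses that transfer a resonant quasi-particle with probability $p\ll1$. Equation (10) then corresponds to $(4\pi/3)p^2N\rho/\tau_0$ atoms, where $\rho\sim1/(8t)$ is the density of resonances. For $p=0.2$ and $\tau_0=10/t$, this is about two atoms per thousand sites, out of about sixteen that the pump transfers through the polaron band. Incoherent transfer adds counting noise. Large samples help, and no microscope is needed.

As in Ref. [10], $|f\rangle$ must not interact with the gas. The scheme also needs a flat potential, so that the $f$ momentum survives the delay, and a way to remove $f$ atoms without disturbing the others. We expect delays of a few $\tau_0$ to suffice when the $f$ atom is much faster than the polaron, but we have proved a convergence rate only for Eq. (14).

*Conclusions.*— Two global RF pulses and atom counting measure the overlap of two exact spectral functions at equal momentum. The resulting line is extensive, needs no dopants, and is insensitive to thermal motion and slow frequency noise. It gives residues and lifetimes, while its dual gives the dispersion along the symmetry lines. We have not proved that magnetic polarons exist. Equation (9) provides a necessary and sufficient test for their poles that does not rely on any polaron theory.

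---

# Supplemental Material

## I. Two-pulse response

Center the probe at time $0$ and the pump at time $-w$. Define

$$
g_s(x)=\int_ke^{ik\cdot x+i\varepsilon_ks},\qquad a_x(s)=\sum_yg_s(x-y)c_y(s).
$$

The kernel $g_s$ is even in $x$ and $\sum_x|g_s(x)|^2=1$, so $\|a_x(s)\|=1$. In the interaction picture, the probe Hamiltonian is $\sqrt{\lambda_2}\,(X+X^\dagger)$, with

$$
X(s)=e^{i\varphi}v(s)e^{-i\delta_2s}\sum_xf_x^\dagger a_x(s).
$$

Averaging over $\varphi$ removes all terms with unequal numbers of $X$ and $X^\dagger$. Since $[N_f,X]=X$, the second-order change of the $f$ number $N_f$ is

$$
\lambda_2\iint_{s<\tau}ds\,d\tau\,\Big([X^\dagger(s),X(\tau)]+[X^\dagger(\tau),X(s)]\Big)=\lambda_2[Y^\dagger,Y].
$$

Here $Y=\sum_xf_x^\dagger C_x$ and $C_x=\int ds\,v(s)e^{-i\delta_2s}a_x(s)$. The anticommutation relations of $f$ give

$$
[Y^\dagger,Y]=\sum_xC_x^\dagger C_x-\sum_{x,y}f_x^\dagger f_y\{C_x,C_y^\dagger\}.
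\tag{S1}
$$

Removing the $f$ atoms leaves the expectation of the first term unchanged and sets that of the second to zero. At any pump strength, therefore,

$$
\Delta n=\lambda_2\sum_r\langle f_0^\dagger K^{(r)}f_r\rangle_{\rm pumped}+O(\lambda_2^2),\qquad K^{(r)}=\{C_0,C_r^\dagger\}.
\tag{S2}
$$

The fermionic Lieb-Robinson bound [17] states that the anticommutator of $c_x(s)$ with $c_0$ or $c_0^\dagger$ has norm at most $Me^{\kappa|s|-|x|}$, for constants $M$ and $\kappa$. Hence $\|K^{(r)}\|$ decays exponentially in $r$. The corresponding bounds for nested commutators [17] make the Taylor remainders per site uniform in the volume at fixed $w$ and $\tau_0$.

Because $f_r$ annihilates the initial state, the leading term of Eq. (S2) has one pump vertex on each side. This gives Eq. (6) with

$$
D(w)=\sum_r\langle B_0^{w\dagger}K^{(r)}B_r^w\rangle,\qquad B_x^w=\int ds\,h(s)\,a_x(s-w),
\tag{S3}
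$$

where $h(s)=v(s)e^{-i\delta_1s}$. Note that $\|B_x^w\|\le\|h\|_1$.

Equation (2) gives, for every $w$,

$$
\langle B_0^{w\dagger}B_r^w\rangle=\int_ke^{ik\cdot r}S^<_k(\delta_1),\qquad\langle K^{(r)}\rangle=\int_ke^{-ik\cdot r}S_k(\delta_2).
$$

By Parseval's identity,

$$
D_\infty=\sum_r\langle B_0^{w\dagger}B_r^w\rangle\langle K^{(r)}\rangle,\qquad
D(w)-D_\infty=\sum_r\big\langle B_0^{w\dagger}\big(K^{(r)}-\langle K^{(r)}\rangle\big)B_r^w\big\rangle.
\tag{S4}
$$

The last sum contains all vertex corrections. Its terms are bounded by the summable sequence $2\|h\|_1^2\|K^{(r)}\|$, so it suffices to treat one $r$ at a time.

## II. Wick's theorem for spreading wave packets

The result of this section is a fermionic central limit theorem in the spirit of Ref. [18]. We prove it by adapting Gaudin's derivation of the thermal Wick theorem [19].

Call an operator a *field* if it, or its adjoint, has the form

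$$
F=\sum_x\int ds\,j(x,s)c_x(s),
$$

with a smooth, compactly supported symbol $\eta(k,\omega)=\sum_x\int ds\,j(x,s)e^{ik\cdot x-i\omega s}$. Then $j$ decays faster than any power. By the Lieb-Robinson bound, $\sum_r\|\{F,F'_r\}\|<\infty$ for any two fields.

Time evolution by $z$ multiplies $\eta$ by $e^{-i\omega z}$, so $F(z)$ is a field for every complex $z$. Equilibrium is expressed by the Kubo-Martin-Schwinger (KMS) condition [20], which gives

$$
\langle OF\rangle=\langle F(-i\beta)\,O\rangle.
\tag{S5}
$$

Define the spreading packet

$$
F^w=\sum_yg_{-w}(y)F_y(-w),\qquad(F^\dagger)^w=(F^w)^\dagger.
$$

Its symbol is $e^{-i(\varepsilon_k-\omega)w}\eta$. Hence $(F^s)^w=F^{s+w}$, and spreading commutes with complex time evolution. The two-point functions $\langle F^wF'^w\rangle$ do not depend on $w$: the phases cancel in the normal ones, and the anomalous ones vanish.

Finally, $\|F^w\|\le\sum_x\int ds\,|j(x,s)|$ for all $w$, because $\sum_yg_{-w}(y)c_{x+y}$ has unit norm.

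We claim that, for any four fields,

$$
\lim_{w\to\infty}\langle F_1^wF_2^wF_3^wF_4^w\rangle=\langle F_1F_2\rangle\langle F_3F_4\rangle-\langle F_1F_3\rangle\langle F_2F_4\rangle+\langle F_1F_4\rangle\langle F_2F_3\rangle.
\tag{S6}
$$

*Step 1: anticommutators become numbers.* Write $\|O\|_2^2=\langle O^\dagger O\rangle$. If $\langle O\rangle=0$ and $\sum_y|p(y)|\le1$, then

$$
\Big\|\sum_yp(y)O_y\Big\|_2^2\le\sum_zm(z)\,|\langle O^\dagger O_z\rangle|,\qquad m(z)=\sum_y|p(y)p(y+z)|.
\tag{S7}
$$

We have $\sum_zm(z)\le1$, $m(z)\le\sup|p|$, and $\langle O^\dagger O_z\rangle\to0$ at large $z$. The right side therefore tends to zero when $\sup|p|\to0$.

Up to an overall time shift, $\{F^w,F'^w\}$ equals $\sum_r\sum_yp_r(y)\{F,F'_r\}_y$, where $|p_r(y)|=|g_w(y)g_w(y+r)|$. For each $r$, these absolute values sum to at most one. They also tend to zero uniformly, since

$$
|g_w(y)|=|J_{y_1}(2tw)J_{y_2}(2tw)|
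$$

and the Bessel functions obey $|J_n(x)|\le|x|^{-1/3}$ [21]. Equation (S7) and dominated convergence in $r$ give

$$
\big\|\{F^w,F'^w\}-\langle\{F,F'\}\rangle\big\|_2\to0.
\tag{S8}
$$

*Step 2: Gaudin's identity.* Choose a field $G$ with $G+G(-i\beta)=F_1$. It is obtained by dividing the symbol of $F_1$ by $1+e^{-\beta\omega}$, or by $1+e^{\beta\omega}$ if $F_1$ is an adjoint. Equation (S5) gives $\langle F_1^wO\rangle=\langle\{G^w,O\}\rangle$ for every $O$. Suppressing the superscripts $w$, we find

$$
\langle F_1F_2F_3F_4\rangle=\langle\{G,F_2\}F_3F_4\rangle-\langle F_2\{G,F_3\}F_4\rangle+\langle F_2F_3\{G,F_4\}\rangle.
$$

Write each anticommutator as its mean $\langle F_1F_i\rangle$ plus a fluctuation $\Theta$. The means give the right side of Eq. (S6).

In each remaining term, use Eq. (S5) to move the fields standing to the right of $\Theta$ to the far left. The term becomes $\langle O\Theta\rangle$, with $\|O\|$ bounded uniformly in $w$. It is at most $\|O\|\,\|\Theta\|_2$ in modulus, which tends to zero by Eq. (S8). This proves Eq. (S6).

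## III. Long-delay limit

Fix $r$, set $K=K^{(r)}-\langle K^{(r)}\rangle$, and let $R(w)=\langle B_0^{w\dagger}KB_r^w\rangle$. We must show that the long-time average of $|R|$ vanishes.

Replacing $h$ by $h'$ changes $B_x^w$ by at most $\|h-h'\|_1$, uniformly in $w$. By density in $L^1$, we may therefore assume that $\hat h(\delta)=\int ds\,h(s)e^{i\delta s}$ is smooth and compactly supported. Then $B=B_0^0$ is a field with symbol $\hat h(\varepsilon_k-\omega)$, and $B_0^w$ is its spreading packet $B^w$.

Let $F=B_r(-i\beta)$. Equation (S5) and $\langle K\rangle=0$ give

$$
R(w)=\langle P_w^\dagger K\rangle,\qquad P_w=B^wF^{w\dagger}-\langle BF^\dagger\rangle.
$$

We now use van der Corput's method from ergodic theory [22], which compares the $P_w$ at fixed differences of delay. For $\ell>0$, choose phases $\theta(s)$ such that

$$
\int_0^\ell ds\,|R(w+s)|=\Big\langle\Big(\int_0^\ell ds\,e^{i\theta(s)}P_{w+s}\Big)^{\!\dagger}K\Big\rangle.
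$$

The Cauchy-Schwarz inequality yields

$$
\Big(\frac1\ell\int_0^\ell ds\,|R(w+s)|\Big)^2\le\frac{\|K\|^2}{\ell^2}\int_0^\ell\!\!\int_0^\ell ds\,ds'\,|\langle P_{w+s}^\dagger P_{w+s'}\rangle|.
\tag{S9}
$$

Apply Eq. (S6) to the four fields $F^s$, $B^{s\dagger}$, $B^{s'}$ and $F^{s'\dagger}$. The first pairing is subtracted in the definition of $P_w$, and the second is anomalous. Hence

$$
\lim_{w\to\infty}\langle P_{w+s}^\dagger P_{w+s'}\rangle=\langle F^sF^{s'\dagger}\rangle\,\gamma(s-s'),\qquad
\gamma(s)=\int d\delta\,|\hat h(\delta)|^2I(\delta)e^{i\delta s}.
\tag{S10}
$$

The first factor is at most $\langle FF^\dagger\rangle$ in modulus. The integrand of Eq. (S9) is uniformly bounded, so we may take $w\to\infty$ under the integrals. Dividing the range of delays into windows of length $\ell$, we obtain

$$
\limsup_{W\to\infty}\Big(\frac1W\int_{\tau_0}^Wdw\,|R(w)|\Big)^2\le\|K\|^2\langle FF^\dagger\rangle\,\frac2\ell\int_0^\ell ds\,|\gamma(s)|.
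\tag{S11}
$$

Wiener's theorem states that the mean square of the Fourier transform of a finite measure equals the sum of its squared point masses. Since $I$ has none, the right side vanishes as $\ell\to\infty$. Together with Eq. (S4), this proves Eq. (7).

The proof is unchanged for any $f$ hopping $t_f\ne0$. A Dirac peak of $I$ means that the finite measure $A_k^<(\omega)\,d^2k\,d\omega$ gives positive weight to a surface $\omega=\varepsilon_k-\delta$. Two such surfaces with different $t_f$ meet only over a level set of $\cos k_x+\cos k_y$. That set has zero area and thus carries no weight. Only countably many $t_f$ can therefore have a Dirac peak.

## IV. Line shapes

*Zero temperature.* Any sequence of states with $T\to0$ has a subsequence converging to a ground state [20]. The operators in Eq. (S4) do not depend on $T$, and $\sum_r\|K^{(r)}\|<\infty$. Hence $D_\infty$ converges to its value in that ground state. The limits are taken in the order $\lambda_{1,2}\to0$, $W\to\infty$, $T\to0$, $\tau_0\to\infty$.

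*Central line.* Since $\phi$ is even,

$$
\int d\delta\,\phi(\varepsilon_k-\omega-\delta)\,\phi(\varepsilon_k-\omega'-\delta-\nu)=\Phi(\omega-\omega'-\nu).
$$

This gives Eq. (8). The ratio $\Phi(\nu)/\Phi(0)$ depends only on $\tau_0\nu$, lies in $[0,1]$, and vanishes at infinity. Keeping only $\omega=\omega'$ gives the inequality in Eq. (9), and dominated convergence gives the limit. Because $Z_k(\omega)\ge Z_k^<(\omega)$, the limit is positive exactly when $A^<_k$ has poles on a set of positive area.

Keeping one band in both factors of Eq. (7) gives

$$
D_\infty(\delta,\delta)\ge\int d\delta'\,\varrho(\delta')\,\phi^2(\delta'-\delta).
$$

The function $\phi^2/(b\tau_0)$ has unit area and concentrates at the origin, which proves Eq. (10).

*Ridges.* Let $k_0$ lie on a mirror line, and tune $\delta_1$ and $\delta_2$ to Eq. (13) at $k_0$. By symmetry, the derivatives of $\varepsilon_k$ and $E_k$ normal to the line vanish there.

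Take a rectangle around $k_0$ with side $\alpha/\tau_0$ along the line and side $\sqrt{\alpha/\tau_0}$ across it. On this rectangle, both arguments of $\phi$ in Eq. (12) are $O(\alpha/\tau_0)$. For a small fixed $\alpha$, each factor $\phi$ exceeds $\phi(0)/2\propto\tau_0$. The integral is therefore at least a constant times $\tau_0^2\,\tau_0^{-3/2}=\sqrt{\tau_0}$.

Now let $(\delta_1,\delta_2)$ be a regular value of the map $k\mapsto(\varepsilon_k+E_k,\varepsilon_k-E_k)$. The density of resonances is bounded near that value, so nearby resonances give a bounded contribution. The others do as well, because $\phi(\nu)\le{\rm const}\times\min[\tau_0,1/(\tau_0\nu^2)]$.

## V. Random kicks

Let $\langle\cdot\rangle'$ be the state at the end of the pump, and let $w'=w-\tau_0$ be the time between the kicks. The pump is a translation-invariant evolution of finite duration, so connected correlations still decay in this state.

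The kicks multiply the propagator $g_{-w'}(y)$ by $e^{-iq\cdot y}$. Averaging over $q$ forces the two $f$ operators in Eq. (S2) to be displaced by the same vector. Their product is thus replaced by

$$
M^{(r)}=\sum_y|g_{w'}(y)|^2\,\tilde f_y^\dagger\tilde f_{y+r},
$$

where $\tilde f$ is $f$ evolved freely for the fixed time $\tau_0/2$. The coefficient of $\lambda_2$ in $\Delta n$ is $\sum_r\langle K^{(r)}(w-\tau_0/2)\,M^{(r)}\rangle'$.

Define $S'_k$ by $\langle K^{(r)}(w-\tau_0/2)\rangle'=\int_ke^{-ik\cdot r}S'_k$. Replacing $M^{(r)}$ by its mean $\int_ke^{ik\cdot r}n_k^f$ gives the main term of Eq. (14), with error

$$
|\mathcal E(w)|\le\sum_r\|K^{(r)}\|\;\big\|M^{(r)}-\langle M^{(r)}\rangle'\big\|_2.
\tag{S12}
$$

The last norm refers to $\langle\cdot\rangle'$. By Eq. (S7) and dominated convergence, $\mathcal E\to0$.

For the rate, let $\chi_r=\sum_z|\langle O^\dagger O_z\rangle'|$, where $O$ is the fluctuation of $\tilde f_0^\dagger\tilde f_r$. By short-ranged correlations we mean that $\chi_r$ is finite and grows at most polynomially in $r$. Using $m(z)\le\sum_y|g_{w'}(y)|^4$ in Eq. (S7) gives

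$$
|\mathcal E(w)|\le\Big(\sum_r\|K^{(r)}\|\sqrt{\chi_r}\Big)\sum_nJ_n^4(2tw').
$$

Finally,

$$
\sum_nJ_n^4(x)=\frac1\pi\int_0^\pi d\theta\,J_0^2(2x\sin\theta)=O\Big(\frac{\ln x}{x}\Big),
$$

because $J_0^2(z)\le\min[1,2/(\pi z)]$. This is the stated rate.

The argument also covers a Néel state ordered in the $xy$ plane. That state is invariant under a unit translation combined with $c_{x\uparrow}\to-c_{x\uparrow}$, and this sign change affects none of the operators above.
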